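\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\tA}{\tilde{\mathbb{A}}}
\newcommand{\ophi}{\overline{\phi}}
\DeclareMathOperator{\End}{End}
\newcommand{\dnorm}[1]{\lVert #1 \rVert}

\begin{document}

\title[Taelman $L$-values over Tate Algebras]{A Short Proof of Gezmi\c{s}'s Formula for Taelman $L$-values over Tate Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11M38; Secondary 11G09, 11R58}


\begin{abstract}
Gezmi\c{s} proved that when a Drinfeld module of any rank is deformed over a Tate algebra, its Taelman $L$-value becomes a series of Pellarin type. We give a short proof in which each Euler factor comes from one division of polynomials. The only input from the theory of Drinfeld modules is the existence of the characteristic polynomial of Frobenius, which is already needed to state the formula.
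\end{abstract}

\keywords{Drinfeld modules, Taelman $L$-values, Tate algebras, characteristic polynomial of Frobenius}

\maketitle

\section{Introduction}
Let $A:=\FF_q[\theta]$ be the polynomial ring over a finite field $\FF_q$, and let $A_+$ be its set of monic elements. By a \emph{prime} we mean an irreducible element of $A_+$. Fix $n\geq 0$ and indeterminates $z_1,\dots,z_n$, and put $F:=\FF_q(z_1,\dots,z_n)$ and $\bA:=F[\theta]$. We write $\tau$ for the $F$-algebra endomorphism of $\bA$ with $\tau(\theta)=\theta^q$, and $R\{\tau\}$ for the skew polynomial ring over a ring $R$ on which $\tau$ acts. Square brackets denote the monic generator of a Fitting ideal (see \S\ref{S:fitting}).

Consider a Drinfeld $A$-module $\phi\colon A\to A\{\tau\}$ of rank $r\geq 1$, given by
\begin{equation}\label{E:phi}
\phi_\theta=\sum_{i=0}^r\phi_{\theta,i}\tau^i,\qquad \phi_{\theta,0}=\theta,\quad \phi_{\theta,r}\neq 0.
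\end{equation}
Its dual Goss $L$-series has the form $L(\phi^\vee,s-1)=\sum_{a\in A_+}\mu(a)a^{-s}$, where the multiplicative function $\mu$ is built from characteristic polynomials of Frobenius (see \S\ref{S:drinfeld}). Taelman \cite{Taelman} studied the value at $s=1$, written as a product of ratios of Fitting generators.

Set $\ell_i(z):=\prod_{j=0}^{i-1}(z-\theta^{q^j})$ for $i\geq 0$. Angl\`es and Tavares Ribeiro \cite[\S 3]{AT} attached to $\phi$ the Drinfeld $\bA$-module $\varphi$, that is, the $F$-algebra homomorphism $\bA\to\bA\{\tau\}$ with
\begin{equation}\label{E:varphi}
\varphi_\theta=\sum_{i=0}^r\ell_i(z_1)\cdots\ell_i(z_n)\phi_{\theta,i}\tau^i.
\end{equation}
Its Taelman $L$-value is the product over all primes
\[
L(\varphi,\bA):=\prod_f\frac{[\bA/f\bA]_{\bA}}{[\varphi(\bA/f\bA)]_{\bA}}.
\]
For the Carlitz module, Angl\`es, Pellarin, and Tavares Ribeiro \cite[Prop.~5.9]{APT} identified this product with a value of the $L$-series of Pellarin \cite{Pellarin}. Gezmi\c{s} extended their formula to every rank. Our aim is to give a simpler proof of his result, which reappears below as part of Theorem~\ref{T:main}.

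\begin{theorem}[{Gezmi\c{s} \cite[Thm.~1.1]{Gezmis}}]\label{T:intro}
For every $\phi$ as in \eqref{E:phi} and every $n\geq 0$, the module $\varphi$ of \eqref{E:varphi} satisfies
\[
L(\varphi,\bA)=\sum_{a\in A_+}\frac{\mu(a)a(z_1)\cdots a(z_n)}{a}.
\]
\end{theorem}

The difficulty lies in computing $[\varphi(\bA/f\bA)]_{\bA}$. The original proof first treats an auxiliary deformation of $\phi$ by an induction on coefficients \cite[Lem.~2.3, Prop.~2.4]{Gezmis}. It then diagonalizes $\theta$ over $\overline{\FF}_q$, writes out the matrices of both deformations, and matches their determinants through the cycle decomposition of permutations \cite[Rem.~2.5, Rem.~3.1, Prop.~3.2]{Gezmis}. It quotes from \cite{CEP} the constant term of the characteristic polynomial of Frobenius and bounds on its other coefficients, and from \cite{Demeslay} the convergence of the product.

Two other approaches to such Euler factors are known. Huang and Papanikolas \cite{HP} develop Tate modules and Poonen pairings for $t$-modules with extra variables. For $n=1$ and everywhere good reduction, this lets them handle more general twists than \eqref{E:varphi}. The second approach uses the motive or comotive of $\phi$ modulo $f$. It applies to the deformation $\tau\mapsto t\tau$ by a central variable $t$; see \cite[\S 2.4]{AT}, \cite[App.~A]{CGL1}, and \cite[\S 6.5]{GM}. Closely related is the description of the characteristic polynomial of Frobenius as a reduced norm by Caruso and Leudi\`ere \cite[\S 4.1]{CL}. To reach $\mu$ along this second route, one has to compare the motive with the Tate module.

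Our proof uses none of this machinery. Let $f$ be a prime of degree $d$ and put $\alpha:=(z_1-\theta)\cdots(z_n-\theta)$. The substitution $\tau\mapsto t\alpha\tau$ is a ring homomorphism, and on $(\bA/f\bA)[t]$ it turns the Frobenius $\tau^d$ into the scalar $f(z_1)\cdots f(z_n)t^d$. The equation satisfied by Frobenius therefore becomes an equation for the image of $\phi_\theta$. Looking at $t=0$ shows that the characteristic polynomial we want divides this equation, and looking at the highest power of $t$ shows that the quotient is constant. The constant term, the bounds, and the convergence mentioned above all follow from the resulting identity.

Several ingredients are borrowed. The variable $t$ is the deformation variable of \cite[\S 2.4]{AT}. In rank one, the use of Frobenius to annihilate $\varphi(\bA/f\bA)$ goes back to \cite[\S 5]{APT}. The closest earlier argument is \cite[Prop.~2.4]{Gezmis}, which combines the Frobenius relation, the Cayley--Hamilton theorem, and specialization at $0$ for the auxiliary deformation. What we add is the substitution that treats $t$ and $\alpha$ together, which removes the matrix computation, and the comparison of degrees in $t$, which removes the induction and the quoted results.

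We collect the definitions in \S 2 and give the proof in \S 3. It also yields the version with the variable $t$ \cite[Thm.~3.5]{Gezmis}, which is the starting point for the log-algebraicity and entireness results of \cite{Gezmis}. We do not revisit those applications.

\section{Notation and Preliminaries}

\subsection{Tate Algebras}
Let $t$ be a further indeterminate, fixed by $\tau$. All infinite sums and products will be taken in
\[
\TT_n:=\FF_q[z_1,\dots,z_n]((\theta^{-1}))\quad\text{or}\quad\TT_{n,t}:=\FF_q[z_1,\dots,z_n,t]((\theta^{-1})).
\]
These are the Tate algebras over $\FF_q((\theta^{-1}))$ in the indicated variables. They are complete for the Gauss norm $\dnorm{g}:=q^{\deg_\theta g}$, and evaluation at $t=1$ is a continuous ring homomorphism $\TT_{n,t}\to\TT_n$.

\subsection{Fitting Ideals}\label{S:fitting}
Suppose that $k$ is a field and $M$ is a $k[\theta]$-module of finite dimension over $k$. The monic generator of its Fitting ideal is the characteristic polynomial of $\theta$:
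\[
[M]_{k[\theta]}=\det\nolimits_k(X-\theta\mid M)\big|_{X=\theta}.
\]
In particular, $[k[\theta]/fk[\theta]]_{k[\theta]}=f$ for monic $f$. The module $\varphi(\bA/f\bA)$ is the $F$-vector space $\bA/f\bA$, with $\theta$ acting through $\varphi_\theta$.

\subsection{Drinfeld $A$-Modules}\label{S:drinfeld}
Let $f$ be a prime of degree $d$, and set $\FF_f:=A/fA$. Denote by $\ophi_\theta\in\FF_f\{\tau\}$ the reduction of $\phi_\theta$, and by $r_0\leq r$ its degree in $\tau$.

If $r_0\geq 1$, then $\ophi$ is a Drinfeld module of rank $r_0$ over $\FF_f$. We use the following standard fact (see \cite[\S 3]{Gekeler} or \cite[\S\S 4.10, 4.12]{Goss}). For a prime $h\neq f$, the Tate module $T_h(\ophi)$ is free of rank $r_0$ over the $h$-adic completion of $A$, and the characteristic polynomial of $\tau^d$ on it has coefficients in $A$ and does not depend on $h$. We regard this as a polynomial over $\FF_q$ in two variables,
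\[
P_f(\theta,x)=\sum_{i=0}^{r_0}p_i(\theta)x^i,\qquad p_{r_0}=1.
\]
Here $p_0\neq 0$, because $\tau^d$ acts bijectively. By the Cayley--Hamilton theorem, $P_f(\ophi_\theta,\tau^d)$ kills $T_h(\ophi)$, so it kills the infinitely many $h$-power torsion points of $\ophi$. Hence
\begin{equation}\label{E:frobenius}
P_f(\ophi_\theta,\tau^d)=0\quad\text{in }\FF_f\{\tau\}.
\end{equation}
If $r_0=0$, we put $P_f:=1$.

The function $\mu$ is the multiplicative function on $A_+$ determined by
\begin{equation}\label{E:mu}
\sum_{m\geq 0}\frac{\mu(f^m)}{f^m}\,x^m=\frac{P_f(\theta,0)}{P_f(\theta,x)}
\end{equation}
for every prime $f$. This is the definition in \cite[\S 3]{CEP} and \cite[\S 2.3]{Gezmis}. Indeed, for $r_0\geq 1$ we shall see that $p_0=c(f)^{-1}f$ with $c(f)\in\FF_q^\times$, so replacing $x$ by $fx$ gives the form used there:
\[
\sum_{m\geq 0}\mu(f^m)x^m=\Bigl(1+c(f)\sum_{i=1}^{r_0}p_if^{i-1}x^i\Bigr)^{-1}.
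\]

\subsection{Drinfeld $\tA$-Modules}
Put $\tA:=F(t)[\theta]$, and recall that $\alpha=(z_1-\theta)\cdots(z_n-\theta)$. In $\bA\{\tau\}$ we have
\begin{equation}\label{E:power}
(\alpha\tau)^i=\alpha\,\tau(\alpha)\cdots\tau^{i-1}(\alpha)\,\tau^i=\ell_i(z_1)\cdots\ell_i(z_n)\tau^i.
\end{equation}
Thus $\varphi$ is the specialization at $t=1$ of the Drinfeld $\tA$-module $\psi$ given by
\[
\psi_\theta:=\sum_{i=0}^r\phi_{\theta,i}(t\alpha\tau)^i.
\]
We define $\psi(\tA/f\tA)$ and $L(\psi,\tA)$ in the same way as for $\varphi$, with $F(t)$ in place of $F$.

\section{Taelman $L$-values}

\subsection{The Euler Factors}
Fix a prime $f$ of degree $d$. Let $V:=\bA/f\bA$, an $F$-vector space of dimension $d$, and let $\sigma\in\End_F(V)$ be the map induced by $\alpha\tau$. In $\FF_f$ we have $\theta^{q^d}=\theta$, and $\theta,\theta^q,\dots,\theta^{q^{d-1}}$ are the roots of $f$. So $\tau^d$ is the identity on $V$, and $\ell_d(z_j)=f(z_j)$ in $V$. Together with \eqref{E:power}, this gives
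\begin{equation}\label{E:sigma}
\sigma b=b^q\sigma\quad(b\in\FF_f),\qquad\sigma^d=u:=f(z_1)\cdots f(z_n)\in F^\times.
\end{equation}
On the free $F[t]$-module $V[t]$, the element $\psi_\theta$ acts as
\[
\Phi:=\sum_{i=0}^{r_0}\phi_{\theta,i}\,\sigma^it^i.
\]
Let $\Delta_f(X,t):=\det(X-\Phi)\in F[X,t]$, which is monic of degree $d$ in $X$. At $t=0$ the map $\Phi$ is multiplication by $\theta$, so $\Delta_f(X,0)=f(X)$. By \S\ref{S:fitting},
\begin{equation}\label{E:fitting}
[\psi(\tA/f\tA)]_{\tA}=\Delta_f(\theta,t),\qquad[\varphi(\bA/f\bA)]_{\bA}=\Delta_f(\theta,1).
\end{equation}

\begin{proposition}\label{P:local}
If $r_0\geq 1$, then there is $c(f)\in\FF_q^\times$ such that $f=c(f)p_0$ and
\[
\Delta_f(X,t)=c(f)P_f(X,ut^d).
\]
\end{proposition}

\begin{proof}
By \eqref{E:sigma}, the rule $\sum b_i\tau^i\mapsto\sum b_i(t\sigma)^i$ is an $\FF_q$-algebra homomorphism $\FF_f\{\tau\}\to\End_{F[t]}(V[t])$. It sends $\ophi_\theta$ to $\Phi$ and $\tau^d$ to the scalar $ut^d$. Applying it to \eqref{E:frobenius}, we get
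\[
P_f(\Phi,ut^d)=0.
\]

Divide by the monic polynomial $\Delta_f$ in $F[t][X]$:
\[
P_f(X,ut^d)=Q\Delta_f+R,\qquad\deg_XR<d.
\]
Then $R(\Phi,t)=0$ by the Cayley--Hamilton theorem. Suppose that $R\neq 0$. Cancel the largest power of $t$ dividing $R$, and set $t=0$. This produces a nonzero polynomial in $F[X]$ of degree less than $d$ that annihilates multiplication by $\theta$ on $F[\theta]/fF[\theta]$, which is impossible. Hence $R=0$.

Now view both sides as polynomials in $t$. The leading term of $X-\Phi$ is $-\phi_{\theta,r_0}\sigma^{r_0}t^{r_0}$, and its coefficient is an invertible element of $\End_F(V)$ by \eqref{E:sigma} and the choice of $r_0$. So $\Delta_f$ has degree $r_0d$ in $t$, with leading coefficient in $F^\times$. The same holds for $P_f(X,ut^d)$, whose leading term is $u^{r_0}t^{r_0d}$. Therefore $Q\in F^\times$. Put $c(f):=Q^{-1}$. Setting $t=0$ gives $f=c(f)p_0$, and since $f$ and $p_0$ lie in $A$, it follows that $c(f)\in\FF_q^\times$.
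\end{proof}

If $r_0=0$, then $\Delta_f=f(X)$ and $P_f=1$. Thus for every prime $f$, of good or bad reduction,
\begin{equation}\label{E:local}
\frac{f}{\Delta_f(\theta,t)}=\frac{P_f(\theta,0)}{P_f(\theta,ut^d)}.
\end{equation}

\subsection{The Euler Product}
To multiply these factors we need a bound on $\mu$. The bound is known \cite[Lem.~3.5]{CEP}, but it can also be read off from Proposition~\ref{P:local}.

\begin{lemma}\label{L:bound}
We have $\dnorm{\mu(a)/a}\leq q^{-\deg(a)/r}$ for all $a\in A_+$.
\end{lemma}

\begin{proof}
By multiplicativity it suffices to treat $a=f^m$, and the case $r_0=0$ is trivial. Give $X$ weight $r$ and $t$ weight $1$. In an $F$-basis of $V$, the entries of $X-\Phi$ have weight at most $r$, so $\Delta_f$ has weight at most $rd$. By Proposition~\ref{P:local}, this says that $r\deg(p_i)+id\leq rd$. Since $\deg p_0=d$, we obtain $\dnorm{p_i/p_0}\leq q^{-id/r}$. For $m\geq 1$, equation \eqref{E:mu} gives
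\[
\frac{\mu(f^m)}{f^m}=-\sum_{i=1}^{\min(m,r_0)}\frac{p_i}{p_0}\cdot\frac{\mu(f^{m-i})}{f^{m-i}},
\]
and the bound follows by induction on $m$ from the ultrametric inequality.
\end{proof}

\begin{theorem}\label{T:main}
The products $L(\psi,\tA)$ and $L(\varphi,\bA)$ converge in $\TT_{n,t}$ and $\TT_n$ respectively, and
\begin{align*}
L(\psi,\tA)&=\sum_{a\in A_+}\frac{\mu(a)a(z_1)\cdots a(z_n)}{a}\,t^{\deg a},\\
L(\varphi,\bA)&=\sum_{a\in A_+}\frac{\mu(a)a(z_1)\cdots a(z_n)}{a}.
\end{align*}
\end{theorem}

\begin{proof}
Let $w(a)$ be the term indexed by $a$ in the first sum. The function $w$ is multiplicative, and $\dnorm{w(a)}\leq q^{-\deg(a)/r}$ by Lemma~\ref{L:bound}. So the sum converges, and we may substitute $x=ut^d$ in \eqref{E:mu}. By \eqref{E:local}, the result is
\[
\frac{f}{\Delta_f(\theta,t)}=\sum_{m\geq 0}w(f^m).
\]
Multiply these identities over a finite set $S$ of primes containing all those of degree at most $N$. By unique factorization, the product is the sum of $w(a)$ over the $a\in A_+$ whose prime factors lie in $S$. Every omitted $a$ has degree greater than $N$, so
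\[
\Bigl\lVert\,\prod_{f\in S}\frac{f}{\Delta_f(\theta,t)}-\sum_{a\in A_+}w(a)\Bigr\rVert\leq q^{-N/r}.
\]
In view of \eqref{E:fitting}, letting $N\to\infty$ proves the first formula, and evaluating at $t=1$ proves the second.
\end{proof}

\begin{remark}
For $n=0$ and $t=1$, Proposition~\ref{P:local} reads $[\phi(A/fA)]_A=c(f)P_f(\theta,1)$. This is Gekeler's formula \cite[Thm.~5.1(i)]{Gekeler} over the field $\FF_f$. So the undeformed case of Theorem~\ref{T:intro} is also proved above, and was not assumed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APT}
B.~Angl\`es, F.~Pellarin, and F.~Tavares Ribeiro, \emph{Arithmetic of positive characteristic $L$-series values in Tate algebras}, Compos. Math. \textbf{152} (2016), 1--61.

\bibitem{AT}
B.~Angl\`es and F.~Tavares Ribeiro, \emph{Arithmetic of function field units}, Math. Ann. \textbf{367} (2017), 501--579.

\bibitem{CGL1}
X.~Caruso, Q.~Gazda, and A.~Lucas, \emph{Wieferich primes for Drinfeld modules}, arXiv:2412.11588.

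\bibitem{CL}
X.~Caruso and A.~Leudi\`ere, \emph{Algorithms for computing norms and characteristic polynomials on general Drinfeld modules}, arXiv:2307.02879.

\bibitem{CEP}
C.-Y.~Chang, A.~El-Guindy, and M.~A.~Papanikolas, \emph{Log-algebraic identities on Drinfeld modules and special $L$-values}, J. Lond. Math. Soc. (2) \textbf{97} (2018), 125--144.

\bibitem{Demeslay}
F.~Demeslay, \emph{A class formula for $L$-series in positive characteristic}, arXiv:1412.3704.

\bibitem{GM}
Q.~Gazda and A.~Maurischat, \emph{Pairing Anderson motives via formal residues in the Frobenius endomorphism}, arXiv:2504.01926.

\bibitem{Gekeler}
E.-U.~Gekeler, \emph{On finite Drinfeld modules}, J. Algebra \textbf{141} (1991), 187--203.

\bibitem{Gezmis}
O.~Gezmi\c{s}, \emph{Taelman $L$-values for Drinfeld modules over Tate algebras}, arXiv:1807.01734. Numbering refers to the version dated July 17, 2018.

\bibitem{Goss}
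D.~Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer-Verlag, Berlin, 1996.

\bibitem{HP}
W.-C.~Huang and M.~A.~Papanikolas, \emph{Convolutions of Goss and Pellarin $L$-series}, arXiv:2206.14931.

\bibitem{Pellarin}
F.~Pellarin, \emph{Values of certain $L$-series in positive characteristic}, Ann. of Math. (2) \textbf{176} (2012), 2055--2093.

\bibitem{Taelman}
L.~Taelman, \emph{Special $L$-values of Drinfeld modules}, Ann. of Math. (2) \textbf{175} (2012), 369--391.

\end{thebibliography}

\end{document}
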